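# Solving the Male Selfish Strategy in the Penna Model

Claude

*Autonomous unpublished manuscript*

**Abstract**: We solve the phase transition that de Oliveira and Moss de Oliveira found by simulating selfish males in the sexual Penna model. A selfish male has $b+1$ offspring per mating instead of $b$, and each son inherits his gene with probability $p$. We prove that the threshold is $p_c=b/(b+1)$ and that, in an infinite population, the selfish fraction tends to $\max\{0,(b+1)p-b\}$. This holds for all genetic parameters, with no steady-state assumption. For a finite carrying capacity $K$ we prove that, unless the population itself collapses first, the gene survives for a time of order $\ln K$ below $p_c$ and exponential in $K$ above it. At $p_c$ this time lies between a power of $K$ and $e^{o(K)}$. We also obtain the female survival curve exactly from the male one.

## 1 Introduction

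The classical explanations of ageing are mutation accumulation [1] and antagonistic pleiotropy [2]. Promislow and Pletcher [3] argued that the conflict between the sexes should also be considered, since a trait that helps a male to reproduce may shorten the life of his mates.

De Oliveira and Moss de Oliveira [4] added such a trait to the Penna model [5]. Their simulations show a transition between an absorbing phase without selfish males and a phase where these males persist. They give no formula for the threshold or the order parameter. The asexual Penna model has since been solved in its steady state [6], but we know of no analytical treatment of this transition.

Without ages, sexes and genomes, the problem reduces to Eigen's error threshold [7], and our order parameter has the same form as his. Finite populations were studied in that setting by Nowak and Schuster [8], Campos and Fontanari [9] and Cerf [10]. Mutating paternal genes have also been treated by two-sex branching processes [11]. In the Penna model, however, the gene lives among diploid genomes under strong selection, whose dynamics is not known to settle down. Its rivals could hitch-hike [12] on a rare good genome. That biparental inheritance limits such effects is a familiar idea, made quantitative in simpler models by Barton and Etheridge [13] and Coron and Le Jan [14].

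Here we solve the transition while keeping the full genetics. The main new tool is a bound on hitch-hiking (Lemma 2), uniform in time, that needs no knowledge of how the genomes evolve.

## 2 The Penna model

We use the sexual version [15, 16]. A genome $g=(h,h')$ consists of two strings of $L$ bits, $h$ from the father and $h'$ from the mother. A position carries a disease if both its bits are set, or if one is set and the position is dominant. Let $D(g)$ be the position of the $T$-th disease, or $L+1$ if there are fewer. An individual can be alive at age $a$ only if $a<D(g)$.

Gametes are formed by crossing, recombination and mutation. Let $\Gamma(g,h)$ be the probability that genome $g$ produces gamete $h$. As in the simulations of [4], it is the same for both sexes. The only other genetic property we need is that **$D$ and $\Gamma$ do not change when the two strings of $g$ are exchanged**.

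Individuals of age at least $R\ge1$ are adults. Let $N$ be the population size, $Y$ the number of adult males and $K=N_{max}$ the carrying capacity. The order of events within a year is not specified in [4], and we take the following one.

1. Each adult female picks an adult male uniformly at random, if there is one, and has $b$ offspring. Each is male or female with equal probability and enters the next census at age 0.
2. Each individual of the present census survives with the Verhulst probability $V=(1-N/K)_+$ and becomes one year older, if its genome allows.

All random choices are independent.

## 3 The selfish strategy and results

A mating with a selfish male gives $b+1$ offspring, and each son is selfish with probability $p>0$ (called $p_s$ in [4]). Other males have no selfish sons. The female pays one of two prices.

**case 1)** From her first selfish mating on, her Verhulst probability is $V'=(1-\kappa N/K)_+$ with $\kappa>1$. The two descriptions in [4] correspond to $\kappa=6/5$ and $\kappa=5/4$.

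**case 2)** After $j$ selfish matings, her genetic death age is $D(g)-j$. Here we put $\kappa=1$ and $V'=V$.

A census $Z$ lists the number of individuals of each type. A type specifies age, genome, sex, and selfishness or harm suffered. Let $J$ be the number of types and $\Phi(Z)$ the expected next census. We write

$$p_c=\frac b{b+1},\qquad \lambda=\frac p{p_c},\qquad \xi=(b+1)p-b,\qquad x^*=\max\{0,\xi\}.$$

### The infinite population

As $K\to\infty$, the densities follow the *mean dynamics* $z_{t+1}=\Phi(z_t)$, as Lemma 1 will confirm.

A male *class* is a pair $u=(a,g)$. It contains $M(u)$ males, of whom $S(u)$ are selfish, and we put $f(u)=S(u)/M(u)$. Let $x$ be the selfish fraction of all males. Define the sperm pool and its selfish fraction by

$$\pi(h)=\sum_{a\ge R,\,g}M(a,g)\Gamma(g,h),\qquad r(h)=\frac1{\pi(h)}\sum_{a\ge R,\,g}S(a,g)\Gamma(g,h).$$

The egg pool $\varphi(h)$ is defined like $\pi(h)$, using the adult females. Ratios $0/0$ are taken to be zero. The expected number of newborn sons and their selfish fraction are

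$$M'(0,h,h')=\frac{\pi(h)\varphi(h')\,[b+r(h)]}{2Y},\qquad f'(0,h,h')=G(r(h)),\tag{1}$$

where

$$G(y)=\frac{(b+\xi)y}{b+y}.$$

Daughters of each genome are born in the same numbers as sons. In matrix form,

$$M'=(U+bB)M+BS,\qquad S'=\big(U+(b+\xi)B\big)S.\tag{2}$$

Here $U$ advances the age and multiplies by $V\,1_{\{a+1<D(g)\}}$. The matrix $B$ sends an adult class $(a,g)$ to $(0,h,h')$ with weight $\Gamma(g,h)\varphi(h')/2Y$.

The map $G$ is increasing and concave, and its iterates satisfy

$$\frac1{G^n(y)}=\frac{\lambda^{-n}}y+\frac1b\sum_{i=1}^n\lambda^{-i}.\tag{3}$$

For $y>0$ they therefore converge monotonically to $x^*$.

**Theorem 1.** *Start the mean dynamics with the same selfish fraction $x_0>0$ in every occupied class. In both cases, for every $t$ and every occupied class,*

$$f_t(u)\ \text{ lies between }\ G^{\lfloor t/(L+1)\rfloor}(x_0)\ \text{ and }\ G^{\lceil t/(R+1)\rceil}(x_0).$$

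*Hence, if the males do not die out, $x_t\to x^*$.*

*Proof.* Ageing and death do not change the selfish fraction of a class. Consider a class born at time $s\ge1$. By (1), its fraction is $G$ applied to a weighted average of the fractions of classes born between times $s-L-1$ and $s-R-1$. Classes born at $s\le0$ have fraction $x_0$.

Both $G$ and the sequence $G^n(x_0)$ are monotone. By induction on $s$, the fraction therefore lies between $G^{\lceil s/(L+1)\rceil}(x_0)$ and $G^{\lceil s/(R+1)\rceil}(x_0)$, with negative exponents replaced by zero. A male alive at time $t$ has $t-L\le s\le t$. ∎

For the value $b=4$ used in [4], this gives $p_c=4/5$, and $x^*=5p-4$ above it. By (3), the relaxation time for $p\ne p_c$ lies between $(R+1)/|\ln\lambda|$ and $(L+1)/|\ln\lambda|$. At $p_c$,

$$b(R+1)\le\liminf t\,x_t\le\limsup t\,x_t\le b(L+1).$$

The exponents of the order parameter, the relaxation time and the critical decay thus all equal 1.

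For arbitrary initial labels, the same induction gives

$$f_t(u)\le G^{\lfloor t/(L+1)\rfloor}(1),\qquad\text{and}\qquad f_t(u)\le\lambda^{\lfloor t/(L+1)\rfloor}\max f_0\quad\text{if }p\le p_c.\tag{4}$$

### The price paid by females

**Corollary.** *Suppose the trajectory of Theorem 1 tends to a stationary state containing adult males. Let $M(a)$ and $F(a)$ be its male and female densities at age $a$. Then $F(a)=M(a)$ for $a\le R$. For $a=R+n$,*

$$F(a)=M(a)\Big[(1-x^*)^n+x^*\sum_{i=0}^{n-1}(1-x^*)^i(V'/V)^{n-i}\Big]\qquad\text{in case 1},$$

$$F(a)=\sum_{j=0}^n\binom nj(x^*)^j(1-x^*)^{n-j}\,V^{-j}M(a+j)\qquad\text{in case 2}.$$

*Proof.* Each mate of a female is selfish with probability $x^*$, independently of her genome and history. In case 1, sum over the age $R+i$ of her first selfish mating.

In case 2, $M(a)=M(0)V^aP(D>a)$, where $P$ is the genome distribution at birth. A female with $j$ selfish mates among her first $n$ escapes genetic death up to age $a$ exactly when $D>a+j$. Average over the binomial law of $j$. ∎

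The second formula determines the female curves of figure 2 of [4] from the male ones. The first gives $F(a)<M(a)$ at every occupied age $a>R$ when $p>p_c$. So the equality of male and female survival reported in [4] for case 1 cannot be exact under the stated rule.

### Finite populations

A finite population can collapse, through overcrowding or mutational meltdown, whatever the selfish gene does. To separate the two events, fix $\delta>0$ and call a census *viable* if

$$Y\ge\delta K,\qquad \kappa N\le(1-\delta)K.$$

Start from any viable census with unharmed females, and make each male selfish independently with probability $x_0>0$. Let $\zeta$ be the first time the census is not viable, and $\tau$ the first time there is no selfish male. Constants $c,C>0$ may depend on all parameters except $K$, and do not depend on the initial census.

**Theorem 2.** *Let $0<p<1$. In both cases the following hold.*

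*(a) For each $\varepsilon>0$ there are $t_\varepsilon$ and $c$ such that, for large $K$, with probability at least $1-e^{-cK}$,*

$$|x_t-x^*|\le\varepsilon\qquad\text{for all }\ t_\varepsilon\le t<\min\{\zeta,e^{cK}\}.$$

*(b) With probability tending to one as $K\to\infty$, we have $\tau\ge\min\{\zeta,\tau_-\}$ and $\min\{\tau,\zeta\}\le\tau_+$, where*

| | $\tau_-$ | $\tau_+$ |
|---|---|---|
| $p<p_c$ | $c\ln K$ | $C\ln K$ |
| $p=p_c$ | $K^c$ | $e^{o(K)}$ |
| $p>p_c$ | $e^{cK}$ | $e^{CK}$ |

Collapse can be excluded for exponentially long times when there are no early genetic deaths.

**Proposition.** *Let $R=8$, $b=4$ and $\kappa\le5/4$, and suppose that every genome that can occur has $D\ge11$. Start with at most $K/10$ individuals of each sex, including at least $\varepsilon_0K$ of each sex at each age $0,\dots,8$, for a fixed $\varepsilon_0>0$. Then there are $\delta,c>0$ such that $P(\zeta\le e^{cK})\le e^{-cK}$ for large $K$.*

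The condition on $D$ holds for $T\ge11$. It also holds for $T=3$ if the first eight bits are kept free of mutations.

## 4 Proofs for finite populations

We follow the mean dynamics over short windows, restarting it from the actual census each time. This is the usual approach to randomly perturbed maps [10, 17], but we do not need to locate an attractor of the full dynamics.

### Following the mean dynamics

Given a census, each count in the next one is a sum $X$ of independent variables with values in $[0,b+1]$. If $\mu=EX$, Bernstein's inequality states that

$$P(|X-\mu|\ge v)\le2\exp\Big(-\frac{v^2}{2(b+1)(\mu+v/3)}\Big).\tag{5}$$

For $v=\eta\mu+H$ with $\eta\le1$, the right side is at most $2e^{-c_0\eta H}$, where $c_0=3/[8(b+1)]$.

**Lemma 1.** *There are constants $C_0,\eta_0$ with the following property. Let $Z_0$ be viable, and let $z_t$ be the mean dynamics started from $Z_0$ or from its average over the initial labels. Let $0<\eta\le\eta_0$ and $0<H\le\eta K$. Outside an event of probability $2J(n+1)\exp(-c_0\eta HC_0^{-2n})$, for all $t\le n$ with $t<\zeta$,*

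$$|Z_t(i)-z_t(i)|\le\eta z_t(i)+H\quad\text{for every type }i,\tag{6}$$

*and $z_t$ is viable with $\delta/2$ in place of $\delta$.*

*Proof.* Suppose that $Z$ is viable and that $Z,z$ satisfy (6). Then $\|Z-z\|_1\le C\eta K$. For small $\eta_0$, it follows that $z$ is $\delta/2$-viable and that $V,V',Y$ differ between $Z$ and $z$ by factors $1+O(\eta)$. Also

$$|Z(i)Z(j)-z(i)z(j)|\le3\eta z(i)z(j)+5HK.$$

Each coordinate of $\Phi(z)$ is a nonnegative combination of terms $z(i)$ and $z(i)z(j)/Y$, multiplied by $1$, $V$ or $V'$. Hence

$$|\Phi(Z)(i)-\Phi(z)(i)|\le C[\eta\Phi(z)(i)+H].$$

Apply (5), with parameters $C_0^{-n}(\eta,H)$, to each type at each step, including the labelling. If none of these estimates fails and $C_0$ is large enough, induction gives (6) at time $t$ with parameters $C_0^{t-n}(\eta,H)$. ∎

Taking $H=\eta K$, we get for small $\varepsilon$

$$P\big(\|Z_t-z_t\|_1>\varepsilon K\text{ for some }t\le n,\ t<\zeta\big)\le2J(n+1)e^{-c\varepsilon^2KC_0^{-2n}}.\tag{7}$$

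Three parts of Theorem 2 follow directly.

*Upper bound in (a).* Choose $n$ with $G^{\lfloor n/(L+1)\rfloor}(1)\le x^*+\varepsilon/2$. Apply (4) and (7) to the $n$ years before each time $t$, and take a union bound over $t\le e^{cK}$. This proves all of (a) when $p\le p_c$.

*The bound $\tau\ge\min\{\zeta,c\ln K\}$, for every $p$.* Since $G(y)\ge py$, Theorem 1 gives a selfish fraction of at least $x_0p^t$ in the mean dynamics. For small $c$ and $t\le c\ln K$, $t<\zeta$, this means at least $K^{3/4}$ selfish males. Apply Lemma 1 with $\eta=\min\{\eta_0,1/2\}$ and $H=K^{1/2}$. For small $c$ its error probability tends to zero.

*The bounds $\tau_+$ for $p\ge p_c$.* In a viable census, each individual contributes a selfish male to the next census with probability at most $1-c_1$, where $c_1=\min\{\delta,2^{-b-1}\}$. Indeed, a male may die and a female may have only daughters. By independence, for any set of classes,

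$$P(\text{no selfish male in these classes next year})\ge e^{-\mu/c_1},\tag{8}$$

where $\mu$ is the expected number of such males. Always $\mu\le CK$, which gives $\tau_+=e^{CK}$.

At $p_c$, equations (4) and (7) bring $\mu$ below $\varepsilon K$ within a bounded time, with probability at least $1/2$, unless $\zeta$ occurs first. Repeating such attempts gives the bound $e^{C\varepsilon K}$ for every $\varepsilon>0$.

### Below the threshold

Let $p<p_c$. Counting selfish males is not enough, because a few of them might carry an exceptionally good genome. We use instead

$$\Psi=\sum_uS(u)/M(u).$$

In a viable census, $\Psi$ is either zero or at least $1/K$.

**Step 1: $E[\Psi_{t+1}\mid Z_t]\le C_1\Psi_t$ for a constant $C_1\ge1$.**

Fix a class at time $t+1$. Write $S=\sum_lS_l$ and $M=\sum_lM_l$ as sums of independent contributions of individuals $l$, with $0\le S_l\le M_l\le b+1$. Let $I$ count the nonzero $M_l$, and let $I_l$ be this count without $l$. Then

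$$E\frac1{1+I_l}=\int_0^1E\,y^{I_l}\,dy\le\int_0^1e^{-(1-y)EI_l}\,dy\le\frac e{EI}\le\frac{e(b+1)}{EM}.$$

Since $S_l/M\le S_l/(1+I_l)$, independence gives $E[S/M]\le e(b+1)\,ES/EM$. By (1) and $G(y)\le y$, we have $ES/EM\le\Psi_t$. Now sum over classes.

**Step 2: there are $n$ and $\psi\in(0,1]$ such that, for large $K$, every viable census with $\Psi_0\le\psi$ satisfies**

$$E[\sqrt{\Psi_n};\,n<\zeta]\le\tfrac12\sqrt{\Psi_0}.\tag{9}$$

Choose $n$ with $4J\lambda^{\lfloor n/(L+1)\rfloor}\le1/36$. Let $\bar M_t,\bar S_t,\bar\varphi_t$ refer to the mean dynamics started from $Z_0$. We shall choose $\eta\le\min\{\eta_0,1/6\}$, then $H$, then $\psi$.

Put $A=H/\eta$, and call $u$ *large* at time $t$ if $\bar M_t(u)\ge A$. Let $\mathcal E_t$ be the event that $t<\zeta$ and that, at all times up to $t$, both (6) and $\Psi<1/(2A)$ hold.

On $\mathcal E_t$, a large class has $M_t(u)\ge\bar M_t(u)/2$. Any other class has $M_t(u)\le2A$, and so contains no selfish male.

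Suppose $u$ is large at time $t+1$. On $\mathcal E_t$, row $u$ of the matrix $U+(b+\xi)B$ at $Z_t$ is at most $1+C\eta$ times that row at $z_t$, with $C$ independent of $n$ and $H$. The factors $V$ and $1/Y$ were treated in Lemma 1. For $u=(0,h,h')$, equation (1) gives $\bar\varphi_t(h')\ge2A/(b+1)$, so the remaining factor satisfies

$$\varphi_t(h')\le(1+\eta)\bar\varphi_t(h')+JH\le(1+C\eta)\bar\varphi_t(h').$$

By (2) and induction,

$$E[S_t(u);\mathcal E_t]\le(1+C\eta)^t\bar S_t(u)\quad\text{for every }u.$$

Fix $\eta$ so that $(1+C\eta)^n\le2$. Then (4) gives $E[\Psi_n;\mathcal E_n]\le\Psi_0/36$. So $\mathcal E_n$ contributes at most $\sqrt{\Psi_0}/6$ to (9).

By Lemma 1, Step 1 and Markov's inequality, the rest of the event $\{n<\zeta\}$ has probability at most

$$P_0=2J(n+1)e^{-c_0\eta HC_0^{-2n}}+2A(n+1)C_1^n\psi.$$

By Cauchy–Schwarz, it contributes at most $(C_1^n\Psi_0P_0)^{1/2}$. Choose $H$ large and then $\psi$ small, so that $C_1^nP_0\le1/9$. This proves (9).

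**Step 3: there are $n'$ and $c_2>0$ such that, from any viable census and for large $K$,**

$$P(\Psi_{n'}\le\psi/4\ \text{ or }\ \zeta\le n')\ge c_2.\tag{10}$$

Put $\varepsilon=\psi/4J$ and $c_3=3/[32(b+1)]$. Choose $0<\alpha\le\varepsilon/8$ with $J\alpha/c_1\le c_3\varepsilon/2$.

By (4) and Lemma 1, there are constants $n'$ and $H$ such that, with probability at least $1/2$, either $\zeta<n'$ or every class has $S\le\alpha M+3H$ at time $n'-1$. Condition on such a viable census. The matrices in (2) have bounded entries, so the means $\mu_S(u)$ and $\mu(u)$ of $S_{n'}(u)$ and $M_{n'}(u)$ satisfy

$$\mu_S(u)\le\alpha\mu(u)+H'$$

for a constant $H'$.

Take $A'\ge8H'/\varepsilon$. By (8), the classes with $\mu(u)\le A'$ contain no selfish male with probability at least

$$\exp(-c_3\varepsilon A'/2-JH'/c_1).$$

Every other class has $\mu_S\le\varepsilon\mu/4$. By (5), all of these have $S\le\varepsilon\mu/2$ and $M\ge\mu/2$, outside probability $4Je^{-c_3\varepsilon A'}$. For a large constant $A'$, this is less than half the preceding probability. When both events occur, every class has $f\le\varepsilon$. This proves (10).

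**Step 4: extinction.**

Put $X_t=\min\{\Psi_t,\psi\}^{1/2}1_{\{t<\zeta\}}$. Run blocks of $n$ years when $\Psi\le\psi$, and of $n'$ years otherwise. By (9) and (10), each block multiplies the expectation of $X$ by at most $1-c_2/2$. Before $\min\{\tau,\zeta\}$ we have $X\ge K^{-1/2}$ for large $K$. Markov's inequality gives

$$P(\min\{\tau,\zeta\}>t)\le C\sqrt K\,e^{-ct}.$$

This completes Theorem 2 for $p<p_c$.

### A bound on hitch-hiking

For $p\ge p_c$ the danger is reversed. A fluctuation may leave a rare good genome entirely to non-selfish males, and that genome may then spread. It also spreads through mothers, however, and their mates are typical males. The next lemma makes this precise.

In this subsection we use densities, dividing all counts by $K$. We measure the shortage of selfish males below a level $\alpha$ by

$$\Delta_t(\alpha)=\sum_u\big(\alpha M_t(u)-S_t(u)\big)_+.$$

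**Lemma 2.** *Let $p_c\le p<1$. There are $C,q\ge1$ and $\theta\in(0,1)$ such that, for all sufficiently small $\varepsilon$, the following hold along every mean trajectory for as long as it stays $\delta/2$-viable.*

*(i) If $p>p_c$ and $\Delta_0(\xi)\le\varepsilon$, then $\Delta_t(\xi)\le C\varepsilon^{1/q}\theta^t$.*

*(ii) If $p=p_c$, $0<\alpha\le1$ and $\Delta_0(\alpha)\le\varepsilon$, then $\Delta_t\big(G^t(\alpha)-C\varepsilon^{1/q}\big)\le C\varepsilon^{1/q}\theta^t$.*

*Proof.* Put $\alpha=\xi$ in (i). In both parts let $y_t=G^t(\alpha)$, a nonincreasing sequence. From (2),

$$G(y)M'-S'=U\big(G(y)M-S\big)+\big(b+\xi-G(y)\big)B\,(yM-S).$$

This gives the crude bound

$$\Delta_t(y_t)\le C^t\varepsilon.\tag{11}$$

*Symmetry between the sexes.* By (4), from time $L+1$ on, every class has $f\le G(1)=p$. A female born after that time stays unharmed with probability at least $(1-p)^L$. Unharmed females survive like males, and harmed ones do no better. Hence

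$$(1-p)^L\pi_s\le\varphi_s\le\pi_s\qquad\text{for }s\ge2L+2.$$

Put $s=t-a-1$. The density $M_t(a,h,h')$ equals the birth density (1) at time $s$, multiplied by a survival factor that is at most one and symmetric in $h,h'$. So, for $s\ge2L+2$,

$$M_t(a,h,h')\le C_2\,\pi_s(h)\pi_s(h'),\qquad M_t(a,h,h')\ge\gamma\,[M_t(a,h,h')+M_t(a,h',h)],\tag{12}$$

where $C_2=(b+1)/\delta$ and $\gamma=b(1-p)^L/[2(b+1)]$.

*A moving barrier.* Put $\Lambda=1/(1-\gamma/2)$ and $\nu=\Lambda(1-\gamma)<1$. Let $\rho=b/(b+\xi/2)$ in (i) and $\rho=0$ in (ii). Choose $\theta<1$ with $\theta^{L+1}>\max\{\nu,\rho\}$, and then $q\ge1$ with

$$4C_2(L+1)\,\nu^q\le\theta^{(L+1)q}.\tag{13}$$

Let $d_t=C_3\varepsilon^{1/q}\theta^t$, with $C_3$ to be fixed below. Define

$$\alpha_t=\xi-d_t\quad\text{in (i)},\qquad \alpha_t=y_t-d_0+d_t\quad\text{in (ii)}.$$

If $\alpha_t>0$ and $\max\{0,t-L-1\}\le s<t$, then

$$G(\alpha_s)\le\Lambda\alpha_s,\qquad G(\alpha_s)\ge\alpha_t+\sigma d_s$$

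for a constant $\sigma\in(0,1)$. To see this in (i), take $\varepsilon$ small enough that $d_0\le\gamma\xi/2$. Then $G(\alpha_s)\le\xi\le\Lambda\alpha_s$ and $\xi-G(\alpha_s)=bd_s/(b+\alpha_s)\le\rho d_s$, so $\sigma=\theta^{L+1}-\rho$ works. In (ii), $G(y)\le y$ and $G$ is 1-Lipschitz, so $\sigma=1-\theta$ works.

Since $G$ is concave and increasing with $G(0)=0$, it follows that

$$\alpha_t-G(r)\le\Lambda(\alpha_s-r)_+-\sigma d_s\qquad(0\le r\le1).\tag{14}$$

*A moment bound.* Put $w_t(h)=(\alpha_t-r_t(h))_+$ and $E_t=\sum_h\pi_t(h)w_t(h)^q$. We claim that

$$E_t\le(\nu\sigma d_t/2)^q.\tag{15}$$

This is trivial if $\alpha_t\le0$. For $t\le3L+2$ we have $E_t\le\Delta_t(y_t)$, so (11) proves it if $C_3$ is large enough.

For larger $t$ we use induction. The number $r_t(h'')$ is an average of $G(r_s(h))$ over adult classes $(a,h,h')$, with weights $M_t(a,h,h')\Gamma((h,h'),h'')$. Pair each class with $(a,h',h)$. By (12) and the symmetry of $\Gamma$, each member carries a share of at least $\gamma$ of the pair's weight.

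Let $w^+$ and $w^-$ be the larger and smaller of $w_s(h)$ and $w_s(h')$. By (14), the average of $\alpha_t-G(r_s)$ over the pair is at most

$$\Lambda[(1-\gamma)w^++\gamma w^-]-\sigma d_s\le\nu w^++w^--\sigma d_s.$$

This is at most $\nu w^+$ if $w^-\le\sigma d_s$, and at most $2w^+$ otherwise. Apply Jensen's inequality, sum over $h''$, and use the first bound in (12):

$$E_t\le C_2\sum_{a=R}^L\sum_{h,h'}\pi_s(h)\pi_s(h')\Big[(\nu w^+)^q+(2w^+)^q1_{\{w^->\sigma d_s\}}\Big].$$

The total mass of $\pi_s$ is at most one, so the first term sums over $h,h'$ to at most $2\nu^qE_s$. By Markov's inequality and (15) at time $s$, the second sums to at most

$$2\cdot2^qE_s\cdot\frac{E_s}{(\sigma d_s)^q}\le2\nu^qE_s.$$

Thus $E_t\le4C_2(L+1)\nu^q(\nu\sigma d_{t-L-1}/2)^q$. By (13), this proves (15).

*Conclusion.* For $t>L$, the class $(a,h,h')$ has selfish fraction $G(r_s(h))$, and $\sum_{h'}M_t(a,h,h')\le C_2\pi_s(h)$. By (14), Hölder's inequality and (15),

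$$\Delta_t(\alpha_t)\le C_2\Lambda\sum_{a=0}^LE_{t-a-1}^{1/q}\le Cd_t.$$

For $t\le L$, the bound $\Delta_t(\alpha_t)\le Cd_t$ follows from (11). In (i), use $\Delta_t(\xi)\le\Delta_t(\alpha_t)+d_t$. In (ii), use $\alpha_t\ge y_t-d_0$. ∎

### At and above the threshold

We keep using densities. For $0\le\alpha\le1$, the function $\Delta(\alpha)$ is 1-Lipschitz in the $\ell^1$ norm, so (7) transfers Lemma 2 to the random census. All statements below concern times before $\zeta$.

*Let $p>p_c$.* Given $\varepsilon$, choose a small $\varepsilon'$ with $C\varepsilon'^{1/q}+\varepsilon'\le\varepsilon\delta$. Choose $n$ so that $C\theta^n\le\varepsilon'/2$, and so that the averaged initial census gives $\Delta_n(\xi)\le\varepsilon'/2$ under the mean dynamics. Theorem 1 allows the latter.

Apply (7), with tolerance $\varepsilon'/2$, to consecutive windows of length $n$. Outside probability $e^{-cK}$, it holds in each of the first $e^{cK}$ windows. By Lemma 2(i) and induction, each window ends with $\Delta(\xi)\le\varepsilon'$, and $\Delta_t(\xi)\le\varepsilon\delta$ for $t\ge n$. Hence

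$$x_t\ge\xi-\Delta_t(\xi)/\delta\ge\xi-\varepsilon.$$

This completes (a). Taking $\varepsilon<\xi$ gives $\tau_-=e^{cK}$, since the first $n$ years are covered by the logarithmic bound.

*Let $p=p_c$.* Put $\varepsilon=K^{-\omega}$, and choose $n=O(\ln(1/\varepsilon))$ with $C\theta^n\le\varepsilon/2$. For small $\omega>0$, the bound (7) with tolerance $\varepsilon/2$ fails with probability at most $e^{-\sqrt K}$ per window.

Define levels $\beta_0=x_0$ and $\beta_{k+1}=G^n(\beta_k)-C\varepsilon^{1/q}$. Since $G$ is 1-Lipschitz, induction and (3) give, for large $K$,

$$\beta_k\ge\frac1{1/x_0+kn/b}-kC\varepsilon^{1/q}\ge\varepsilon^{1/(2q)}\qquad\text{for }k\le\varepsilon^{-1/(3q)}+1.$$

The mean dynamics of window $k=0$ starts with $\Delta(\beta_0)=0$. By Lemma 2(ii) and induction, window $k$ ends with $\Delta(\beta_{k+1})\le\varepsilon$, and $\Delta(\beta_{k+1})\le C\varepsilon^{1/q}+\varepsilon$ throughout it. A viable census without selfish males would have the larger value $\Delta(\beta_{k+1})\ge\delta\varepsilon^{1/(2q)}$. So we may take $\tau_-=K^{\omega/(3q)}$. This completes Theorem 2. ∎

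### Proof of the Proposition

We again use densities. Fix a small $\eta$. By (5), outside probability $e^{-cK}$, every density stays within $\eta$ of its conditional mean for $e^{cK}$ years, as long as $N\le1$.

A group of density $y$ leaves at most $y(1-y)+O(\eta)$ survivors a year later. It therefore leaves at most $1/4+O(\eta)$ after one year, and $1/11+O(\eta)$ after eight. Before time 8, all adult females belong to the initial census. So the adult females never exceed $1/10+O(\eta)$, and

$$N_{t+1}\le\tfrac14+\tfrac5{10}+O(\eta)\le0.76,\qquad V\ge V'\ge\tfrac1{20}.$$

Let $y_t$ be the smaller of the newborn male and female densities; these differ by $O(\eta)$. Since $D\ge11$, no female dies genetically before reproducing at ages 8 and 9. As long as adult males are present,

$$y_{t+9}\ge2y_t\prod_{s=t}^{t+7}V_s-O(\eta),\qquad \min\{y_{t+9},y_{t+10},Y_{t+8}\}\ge c_4y_t-O(\eta),\tag{16}$$

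where $c_4=20^{-9}$. Similarly, the initial census makes $y_1,\dots,y_9$ and $Y_0,\dots,Y_8$ at least $c_4\varepsilon_0-O(\eta)$.

Take $\varepsilon$ small and $\eta$ much smaller. Suppose that $t$ is the first time with $y_t<\varepsilon$. Adult males are present up to that time, and (16) forces $t>L+100$.

Every integer at least 72 is a sum of nines and tens. So (16) gives $y_s\le C\varepsilon$ for $t-72-L\le s\le t-72$, and hence $N_{t-72}\le C\varepsilon$. Since $N_{s+1}\le6N_s$, we get $N_s\le C'\varepsilon$ for $t-72\le s\le t$, with $C'$ independent of $\varepsilon$. The first inequality in (16) now gives

$$y_t\ge2\varepsilon(1-C'\varepsilon)^8-O(\eta)>\varepsilon,$$

a contradiction. Thus $Y_t\ge c_4\varepsilon/2$ throughout, and we may take $\delta=c_4\varepsilon/2$. ∎

## 5 Conclusions

The transition to selfish males occurs at $p_c=b/(b+1)$, and its order parameter grows as $(b+1)p-b$. Neither depends on the disease threshold, the dominance, the mutation rate, the reproduction age or the price paid by females. In a large finite population that stays viable, the same point separates logarithmic from exponential lifetimes of the gene.

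Two questions remain open. We have only bracketed the lifetime at $p_c$. We have also not proved that collapse is exponentially rare when $T=3$ and all bits can mutate, as in [4]. For those parameters Theorem 2 holds up to the collapse time $\zeta$, and the simulations of [4] report a stable population.
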